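\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$\end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Poisson deformations and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 32G05, 53D17}

\section{Introduction}

A holomorphic Poisson structure $\sigma$ on a compact complex manifold $M$ turns each class $[\omega]\in H^1(M,T^*)$ into an infinitesimal deformation $\sigma([\omega])\in H^1(M,T)$. A theorem of Hitchin (Theorem 1 in \cite{Hit}) says that all of these are unobstructed when the $\partial\db$-lemma holds on $M$. Earlier cases are due to Bogomolov \cite{Bog}, for symplectic $\sigma$, and to Goto \cite{Goto1,Goto2}, for a K\"ahler form $\omega$. We give here a short proof in which the whole family comes from one application of the implicit function theorem.

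Hitchin builds the deformation as a power series, removing an obstruction at each order, and refers to elliptic estimates for its convergence. Fiorenza and Manetti \cite{FM}, under a weaker hypothesis, obtain a formal deformation from an $L_\infty$ formality theorem, and then use the Kuranishi family and Artin approximation. Gualtieri \cite{Gual} gives a geometric version of their result by means of Dirac structures. Recently Hacon and Wang (Proposition 3.2 in \cite{HW}) have constructed deformations of this kind on certain singular K\"ahler spaces, by gluing with Hamiltonian automorphisms order by order and then passing from the formal family to an analytic one.

Our proof has no formal stage, and so needs neither an induction nor an argument for convergence. We keep Hitchin's ansatz $\phi=\sigma(t\omega+\partial b)$, where $b$ is a $(0,1)$-form. It has a scalar-valued curvature $F$ of type $(0,2)$, and $\phi$ is integrable if $\partial F=0$. This is the overdetermined equation which is solved recursively in \cite{Hit}. Instead we take for $b$ the small solution of a single quadratic equation, chosen so that
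$$\|\partial F\|\le c\,\|\db F\|.$$
The Bianchi identity supplies an inequality in the opposite direction,
$$\|\db F\|\le c'\,\|\phi\|\,\|\partial F\|,$$
and for small $\phi$ the two together force $\partial F=0$.

The device of solving a modified equation first, and then bounding the error by a small multiple of itself, is Kuranishi's \cite{Kur}; it is also used by Liu and Zhu \cite{LZ} to extend holomorphic forms. Our contribution is to apply it to $F$ rather than to the Nijenhuis tensor. For the latter it leaves an obstruction in $H^2(M,T)$, whose vanishing is the whole problem. For $F$ it leaves a closed $(0,2)$-form, which does not have to vanish.

Section \ref{PG} contains the complete proof. Section \ref{weak} is a supplement, showing that the same argument also gives the more general theorem of \cite{FM,Gual}.

\section{Poisson geometry}\label{PG}
\subsection{Basics}\label{basics}

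As in \cite{Hit}, $M$ is compact throughout and $T$ is its holomorphic tangent bundle. We view $\sigma$ as a skew map $T^*\rightarrow T$, write $\sigma(\xi,\zeta)=\zeta(\sigma(\xi))$, and abbreviate $\partial/\partial\bar z_j$ to $\partial_{\bar j}$. For local complex functions of class $C^2$, holomorphic or not, put
$$V_f=\sigma(\partial f),\qquad \{f,g\}=V_fg=\sigma(\partial f,\partial g).$$
This bracket satisfies the Jacobi identity. Indeed, the second derivatives cancel in the cyclic sum of $\{f,\{g,h\}\}$, leaving a trilinear form in $\partial f,\partial g,\partial h$, and this vanishes on the coordinates $z_i$ because $\sigma$ is Poisson. Also $\partial_{\bar j}$ is a derivation of the bracket, because $\sigma$ is holomorphic. In terms of vector fields these two facts read
\begin{equation}
[V_f,V_g]=V_{\{f,g\}},\qquad [\partial_{\bar j},V_f]=V_{\partial_{\bar j}f}.
\label{ham}
\end{equation}

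The $\partial\db$-lemma enters only through the following consequence: {\it every Dolbeault class contains a $d$-closed form.} For if $\db\gamma=0$, then $\partial\gamma$ is $\partial$-exact and $\db$-closed, so $\partial\gamma=\partial\db u$ for some $u$, and $\gamma-\db u$ is closed.

Fix a Hermitian metric and $0<\alpha<1$, and let $\|\cdot\|$ denote the H\"older norm of $C^{0,\alpha}$. We use three classical results.

\medskip
\noindent (A) {\it Hodge theory} \cite{MK}. The $\db$-harmonic forms are smooth and form a finite-dimensional space. If $H$ is the projection onto it and $G$ is the Green operator, then $G:C^{k,\alpha}\rightarrow C^{k+2,\alpha}$ is bounded for $k\ge0$, and every form of class $C^{1,\alpha}$ satisfies
$$\gamma=H\gamma+\db\db^*G\gamma+\db^*G\db\gamma.$$

\noindent (B) {\it The implicit function theorem} (\cite{Die}, Section 10.2). Let $E$ be a complex Banach space and $\Psi$ a holomorphic map from a neighbourhood of the origin in $\C\times E$ to $E$, with $\Psi(0,0)=0$ and $D_x\Psi(0,0)$ invertible. Then for small $t$ the equation $\Psi(t,x)=0$ has a unique small solution $x(t)$, and it is holomorphic in $t$.

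\medskip
\noindent (C) {\it The Newlander-Nirenberg theorem} \cite{NW,Web}. An almost complex structure of class $C^{1,\alpha}$ whose $(0,1)$ vector fields are closed under the Lie bracket admits local holomorphic coordinates, of class $C^2$.

\medskip
The last of these gives the usual description of a deformation. Let $\phi(t)=\sum\phi_j\,d\bar z_j$ be a holomorphic map from a disc $\Delta$ to the $T$-valued $(0,1)$-forms of class $C^{1,\alpha}$, with $\phi(0)=0$, and suppose that the vector fields
$$\bar X_j=\partial_{\bar j}+\phi_j$$
commute. They also commute with $\partial/\partial\bar t$. After shrinking $\Delta$, the $\bar X_j$ and $\partial/\partial\bar t$ therefore span the $(0,1)$ vectors of a complex structure on $M\times\Delta$, for which $t$ is a proper holomorphic submersion with central fibre $M$. Since $[\partial/\partial t,\bar X_j]=\dot\phi_j$, the Kodaira-Spencer class of this family, with the sign convention of \cite{Hit}, is $[\dot\phi(0)]$.

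\subsection{Curvature}

Write a $(1,1)$-form locally as $\eta=\sum\eta_j\wedge d\bar z_j$, with $\eta_j$ of type $(1,0)$. Contracting $\sigma$ with one or two copies of $\eta$ gives the global tensors
$$\sigma(\eta)=\sum_j\sigma(\eta_j)\,d\bar z_j,\qquad
Q(\eta)=\sum_{j<k}\sigma(\eta_j,\eta_k)\,d\bar z_j\wedge d\bar z_k.$$
Let $\omega$ be a smooth closed $(1,1)$-form. For $t\in\C$ and any $(0,1)$-form $b$ of class $C^{2,\alpha}$, set
\begin{equation}
\phi=\sigma(t\omega+\partial b),\qquad F=\db b+Q(t\omega+\partial b),
\label{defs}
\end{equation}
and $F_{jk}=F(\partial_{\bar j},\partial_{\bar k})$. If the $\bar X_j$ are thought of as covariant derivatives, then $F$ is their curvature and obeys the Bianchi identity:

\begin{prp}\label{curv}
For all $t$ and $b$,
$${\rm (i)}\quad [\bar X_j,\bar X_k]=\sigma(\partial F_{jk}),\qquad\qquad
{\rm (ii)}\quad \db F=-\sum_j d\bar z_j\wedge i_{\phi_j}\partial F.$$
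\end{prp}

\begin{prf}
Since $\omega$ is closed it has a local potential, $\omega=\partial\db h$. Put $t\db h+b=\sum\beta_j\,d\bar z_j$. Then
$$\bar X_j=\partial_{\bar j}+V_{\beta_j},\qquad
F_{jk}=\partial_{\bar j}\beta_k-\partial_{\bar k}\beta_j+\{\beta_j,\beta_k\},$$
so (i) follows from (\ref{ham}). Next,
\begin{align*}
\bar X_iF_{jk}={}&\bigl(\partial_{\bar i}\partial_{\bar j}\beta_k-\partial_{\bar k}\partial_{\bar i}\beta_j\bigr)
+\bigl(\{\beta_i,\partial_{\bar j}\beta_k\}-\{\beta_k,\partial_{\bar i}\beta_j\}\bigr)\\
&+\bigl(\{\beta_j,\partial_{\bar i}\beta_k\}-\{\beta_i,\partial_{\bar k}\beta_j\}\bigr)
+\{\beta_i,\{\beta_j,\beta_k\}\}.
\end{align*}
The two terms in each parenthesis differ by a cyclic permutation of $i,j,k$. Summing cyclically and using the Jacobi identity, we get
\begin{equation}
\bar X_iF_{jk}+\bar X_jF_{ki}+\bar X_kF_{ij}=0.
\label{bianchi}
\end{equation}
As $\bar X_i=\partial_{\bar i}+\phi_i$ with $\phi_i$ of type $(1,0)$, this is (ii) in components.
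\end{prf}

\subsection{Deformations}

To choose $b$ we use the Hodge decomposition, with closed forms in place of harmonic ones.

\begin{lemma}\label{lin}
Suppose each class in $H^2(M,{\mathcal O})$ contains a closed $(0,2)$-form. Then there is a bounded linear map $P$, from $(0,2)$-forms of class $C^{1,\alpha}$ to $(0,1)$-forms of class $C^{2,\alpha}$, and a constant $c$, such that for all $\gamma$
$$\|\partial(\gamma-\db P\gamma)\|\le c\,\|\db\gamma\|.$$
\end{lemma}

\begin{prf}
For each $e$ in a basis of the harmonic $(0,2)$-forms, choose a smooth $(0,1)$-form $Se$ with $e-\db Se$ closed. Extend $S$ linearly and put $P=SH+\db^*G$. By (A),
$$\gamma-\db P\gamma=(H\gamma-\db SH\gamma)+\db^*G\db\gamma.$$
The term in parentheses is killed by $\partial$, and $\partial\db^*G$ is bounded on $C^{0,\alpha}$.
\end{prf}

We can now prove Hitchin's theorem.

\begin{thm}\label{main}
If the $\partial\db$-lemma holds on a compact holomorphic Poisson manifold $(M,\sigma)$, then for every $[\omega]\in H^1(M,T^*)$ there is a holomorphic family of deformations of $M$ over a disc with Kodaira-Spencer class $\sigma([\omega])$.
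\end{thm}

\begin{prf}
Choose the representative $\omega$ to be closed, take $P$ from Lemma \ref{lin}, and consider the equation
\begin{equation}
b+PQ(t\omega+\partial b)=0
\label{quad}
\end{equation}
in the Banach space $E$ of $(0,1)$-forms of class $C^{2,\alpha}$. Since $C^{1,\alpha}$ is a Banach algebra and $P$ regains the derivative lost by $\partial$, the second term is a continuous homogeneous quadratic map $\C\times E\rightarrow E$. By (B) there is a holomorphic solution $b(t)$ with $b(0)=0$, and (\ref{quad}) then shows that $b(t)=O(t^2)$. Define $\phi$ and $F$ by (\ref{defs}). Then $\phi(t)$ is holomorphic with values in $C^{1,\alpha}$, and $\phi(t)=t\sigma(\omega)+O(t^2)$.

Put $\gamma=Q(t\omega+\partial b)$. Equation (\ref{quad}) gives $F=\gamma-\db P\gamma$, and in particular $\db F=\db\gamma$. Lemma \ref{lin}, followed by Proposition \ref{curv}(ii), now yields
$$\|\partial F\|\le c\,\|\db F\|\le cc'\,\|\phi\|\,\|\partial F\|,$$
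with constants independent of $t$. For small $t$ we have $cc'\|\phi\|<1$, and hence $\partial F=0$. By Proposition \ref{curv}(i) the $\bar X_j$ commute, so $\phi(t)$ defines a deformation with Kodaira-Spencer class $[\dot\phi(0)]=\sigma([\omega])$.
\end{prf}

\begin{ex}
On a flat torus, with $\sigma$ and $\omega$ constant, we can take $S=0$, and the solution of (\ref{quad}) is $b=0$. The curvature $F=t^2Q(\omega)$ is closed, but its class in $H^2(M,{\mathcal O})$ is in general non-zero.
\end{ex}

\begin{rmks}

\noindent 1. We used only that $\omega$ is closed and that the hypothesis of Lemma \ref{lin} holds. The case $H^2(M,{\mathcal O})=0$, also treated in \cite{Hit}, is therefore included.

\noindent 2. For a K\"ahler metric harmonic forms are closed, so we can take $P=\db^*G$. Then $\db^*F=0$, while $\partial^*F=0$ by type. The estimate of Lemma \ref{lin} can then be replaced by $\|\partial F\|_{L^2}=\|\db F\|_{L^2}$, which is the equality of the two Laplacians.

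\noindent 3. The construction of the family did not require $\phi$ to be smooth, but it is. Applying the $\db$-Laplacian $\Box$ to (\ref{quad}) gives
$$\Box b+\db^*Q(t\omega+\partial b)=-\Box SH\gamma.$$
The right hand side lies in a fixed finite-dimensional space of smooth forms. The left hand side is quasilinear of second order, and is strongly elliptic when $t\omega+\partial b$ is uniformly small. So on one fixed disc, Schauder regularity puts $b(t)$ in every $C^{k,\alpha}$, with bounds locally uniform in $t$. By Cauchy's estimates its Taylor series converges there in every $C^k$, and $\phi$ is smooth on $M\times\Delta$.
\end{rmks}

\section{A weaker hypothesis}\label{weak}

In \cite{FM,Gual} it is assumed only that $H^2(M,\C)\rightarrow H^2(M,{\mathcal O})$ is surjective. Our argument covers this case if, following Gualtieri, we replace $t\omega+db$ by a general closed $2$-form $B$.

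We need one standard fact. On sums of complex vector fields and $1$-forms take the pairing $(X+\xi,Y+\zeta)=\xi(Y)+\zeta(X)$ and the bracket
$$[X+\xi,Y+\zeta]=[X,Y]+{\mathcal L}_X\zeta-i_Yd\xi.$$
Extend $\sigma$ by zero on $(0,1)$-forms. For any complex $2$-form $B$ the bundle
$$L_B=\{X+\xi+i_XB\;:\;\xi\mbox{ of type }(1,0),\ X-\sigma(\xi)\mbox{ of type }(0,1)\}$$
is isotropic, and if $dB=0$ its sections are closed under the bracket (\cite{Gual}, Sections 2 and 3). Only first derivatives are involved, so this holds for data of class $C^1$.

\begin{thm}
Let $(M,\sigma)$ be a compact holomorphic Poisson manifold for which $H^2(M,\C)\rightarrow H^2(M,{\mathcal O})$ is surjective, and let $\omega$ be a smooth closed $2$-form with $\omega^{0,2}=0$. Then $[\sigma(\omega^{1,1})]$ is the Kodaira-Spencer class of a holomorphic family over a disc.
\end{thm}

\begin{prf}
For a small $2$-form $B$ of class $C^{1,\alpha}$, the endomorphism $AX=X+\sigma(i_XB)$ is invertible. Put
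$$\bar X_j=A^{-1}\partial_{\bar j}=\partial_{\bar j}+\phi_j,\qquad F_{jk}=B(\bar X_j,\partial_{\bar k}).$$
Here $\phi_j=-\sigma(i_{\bar X_j}B)$ has type $(1,0)$, and $\phi=\sigma(B^{1,1})+O(B^2)$. Taking $X=\bar X_j$ and $\xi=-(i_{\bar X_j}B)^{1,0}$ shows that $L_B$ contains
$$s_j=\bar X_j+\sum_\ell F_{j\ell}\,d\bar z_\ell.$$
By isotropy $F_{jk}$ is skew, so it defines a $(0,2)$-form $F$. Expanding $A^{-1}$ gives $F=B^{0,2}+R(B)$, where $R$ is holomorphic near zero in $C^{1,\alpha}$ and $R(B)=O(B^2)$. Since $d\bar z_\ell(\bar X_j)=\delta_{j\ell}$, we have
$$[s_i,s_j]=[\bar X_i,\bar X_j]+\sum_\ell(\bar X_iF_{j\ell}-\bar X_jF_{i\ell})\,d\bar z_\ell+dF_{ij},$$
and $[\bar X_i,\bar X_j]$ has type $(1,0)$. For closed $B$ the equation $([s_i,s_j],s_k)=0$ is therefore the Bianchi identity (\ref{bianchi}), and $\|\db F\|\le c'\|\phi\|\,\|\partial F\|$ as before.

By hypothesis each harmonic $(0,2)$-form $e$ can be written as $\theta^{0,2}-\db u$, with $\theta$ closed and $u$ of type $(0,1)$. It is thus the $(0,2)$ part of the closed form $S'e=\theta-du$. Define $S'$ in this way on a basis, and put $K=S'H+d\db^*G$. This operator is bounded on $C^{1,\alpha}$ and takes values in closed forms. By (B) the equation
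$$B+KR(B)=t\omega$$
has a holomorphic solution $B(t)=t\omega+O(t^2)$, which is closed. Taking $(0,2)$ parts and using (A),
$$F=(1-H-\db\db^*G)R(B)=\db^*G\db R(B)=\db^*G\db F,$$
the last step because $\db B^{0,2}=0$. Hence $\|\partial F\|\le c\|\db F\|$. For small $t$ the two inequalities give $\db F=0$, and so $F=0$.

Now $s_j=\bar X_j$, so $Z=[\bar X_i,\bar X_j]$ lies in $L_B$, which implies that $AZ$ has type $(0,1)$. But $Z$, and with it $AZ$, has type $(1,0)$. Thus $Z=0$, and Section \ref{basics} gives a deformation with $\dot\phi(0)=\sigma(\omega^{1,1})$.
\end{prf}

\begin{thebibliography}{99}

\bibitem{Bog} F.~A.~Bogomolov, {\it Hamiltonian K\"ahler manifolds}, Soviet Math. Dokl. {\bf 19} (1978), 1462--1465.

\bibitem{Die} J.~Dieudonn\'e, ``Foundations of Modern Analysis'', Academic Press, New York (1960).

\bibitem{FM} D.~Fiorenza and M.~Manetti, {\it Formality of Koszul brackets and deformations of holomorphic Poisson manifolds}, Homology Homotopy Appl. {\bf 14} (2012), 63--75; arXiv:1109.4309.

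\bibitem{Goto1} R.~Goto, {\it Poisson structures and generalized K\"ahler submanifolds}, J. Math. Soc. Japan {\bf 61} (2009), 107--132.

\bibitem{Goto2} R.~Goto, {\it Deformations of generalized complex and generalized K\"ahler structures}, J. Differential Geom. {\bf 84} (2010), 525--560.

\bibitem{Gual} M.~Gualtieri, {\it Generalized K\"ahler metrics from Hamiltonian deformations}, in ``Geometry and Physics'', Vol.~II, Oxford Univ. Press (2018); arXiv:1807.09704.

\bibitem{HW} C.~Hacon and P.~Wang, {\it Algebraic approximation of minimal models of K\"ahler varieties}, arXiv:2612.29544.

\bibitem{Hit} N.~Hitchin, {\it Deformations of holomorphic Poisson manifolds}, Mosc. Math. J. {\bf 12} (2012), 567--591; arXiv:1105.4775.

\bibitem{Kur} M.~Kuranishi, {\it New proof for the existence of locally complete families of complex structures}, in ``Proceedings of the Conference on Complex Analysis (Minneapolis, 1964)'', Springer, Berlin (1965), 142--154.

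\bibitem{LZ} K.~Liu and S.~Zhu, {\it Solving equations with Hodge theory}, arXiv:1803.01272.

\bibitem{MK} J.~Morrow and K.~Kodaira, ``Complex Manifolds'', Holt, Rinehart and Winston, New York (1971).

\bibitem{NW} A.~Nijenhuis and W.~B.~Woolf, {\it Some integration problems in almost-complex and complex manifolds}, Ann. of Math. {\bf 77} (1963), 424--489.

\bibitem{Web} S.~M.~Webster, {\it A new proof of the Newlander-Nirenberg theorem}, Math. Z. {\bf 201} (1989), 303--316.

\end{thebibliography}
\end{document}
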